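\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sh}{\hat{\mathbf{\Sigma}}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
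\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Berry--Esseen theorem for eigenvalue statistics of sums of independent random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth linear spectral statistic of a sample covariance matrix lies within a bounded Wasserstein distance of the normal distribution with the same mean and variance. The observations only have to be independent, with second moment matrices of bounded spectral norm. There is no condition on the dimension, on higher moments or on the dependence among the coordinates. Thus the statistic is asymptotically normal as soon as its standard deviation $\sigma$ diverges, and the rate $1/\sigma$ is optimal. The same bound holds for Hermitian matrices with independent bounded entries, arbitrary means and any variance profile with bounded row sums. Up to a logarithm, it holds for all sums of independent matrices with bounded trace norms and bounded total variance. We also prove a central limit theorem for the difference between the statistics of a sample covariance matrix and of its minor, assuming only uniformly integrable fourth moments of the one-dimensional projections. The proofs rest on a new second order Poincar\'e inequality for product measures.
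\end{abstract}

\noindent AMS subject classification: 60B20, 60F05, 60E15

\noindent Keywords and phrases: Berry--Esseen bound, linear spectral statistic, sample covariance matrix, second order Poincar\'e inequality

\section{Introduction}

Let $\bx_1,\dots,\bx_n$ be independent random vectors in $\R^p$, with sample covariance matrix
\[
\Sh_n=\frac1n\sum_{j=1}^n\bx_j\bx_j^\top .
\]
The sum $\tr f(\Sh_n)$ of the values of a function $f$ at the eigenvalues is called a linear spectral statistic. Many high-dimensional tests are built from such sums, and it is a basic question for which distributions of the data they are approximately normal. The known answers depend on a model. \citet{BS04}, \citet{PZ08} and \citet{NY16} treated linear transformations of vectors with independent coordinates and finite fourth moments. \citet{GLPP13} considered a class of isotropic vectors, \citet{HLLZ19} elliptical distributions, \citet{LY18} scale mixtures and \citet{WPJ26} sparse data with a variance profile. The most general framework that we know is due to \citet{YZ26}. It requires moment bounds of all orders for quadratic forms, a stability property of the fourth cumulant tensor and confinement of the spectrum, and it stays within the range of the Mar\v{c}enko--Pastur law.

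The picture for other Hermitian matrices is similar. Separate central limit theorems have been proved for sparse random graphs \citep{ST10}, heavy-tailed entries \citep{BGM14,BM16}, band matrices \citep{Sh15} and random Schr\"odinger operators \citep{KP15}. In all these models, as for mixtures, the variance of the statistic diverges, at a speed that depends on the model. \citet{Ch09} found a method which does not need the limiting variance, but it requires entries that are smooth functions of Gaussian variables.

A third group of results concerns the change of a linear spectral statistic when one row and the corresponding column are deleted. This difference was studied by \citet{ES18} for Wigner matrices and by \citet{CE20} for sample covariance matrices in the null case. \citet{DD23}, whose paper is the starting point of the present one, allowed a general population covariance matrix. They assumed independent components with five moments.

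In this paper we show that asymptotic normality does not depend on any of these models. Let $\sigma^2$ be the variance of $\tr f(\Sh_n)$ and assume only that $\|\E\bx_j\bx_j^\top\|\le K$ for all $j$. For smooth $f$ we prove that
\begin{equation}\label{intro}
d_W\Big(\frac{\tr f(\Sh_n)-\E\tr f(\Sh_n)}{\sigma},\ \mathcal N(0,1)\Big)\le\frac{C(f,K)}{\sigma}
\end{equation}
for all $n$ and $p$, where $d_W$ is the Wasserstein distance. We obtain the same inequality for a general class of sums of independent Hermitian matrices. So divergence of the variance is by itself sufficient for a central limit theorem. For the number of points of a determinantal process this principle is due to \citet{CL95} and \citet{So02}. To our knowledge it is new for matrices with independent columns or entries. One consequence is a central limit theorem in the model of \citet{BS04} when the fourth moment is infinite, with no regularity assumption on the tails. We also extend the asymptotic normality proved by \citet{DD23} to observations with arbitrarily dependent coordinates.

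Our method is to iterate the differences just mentioned. Deleting one observation changes the statistic by a bounded amount, a fact which \citet{GL09} used to prove concentration. We show that the second differences, obtained by deleting two observations, form an operator of bounded norm. We then prove that these two properties imply \eqref{intro} for any function of independent variables. This is a second order Poincar\'e inequality in the sense of \citet{Ch09}, and we start from a Stein identity of the type used by \citet{Ch08}. Earlier inequalities of this kind for discrete differences include those of \citet{LPS16}, \citet{LP17} and \citet{Tr22}, the last of which also conditions on the past. They involve sums of moments of the first and second differences, and such sums need not be controlled by $\sigma$. The new point is that every error term can be compared with the variance itself. This is achieved by revealing the variables in a random order.

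\section{Gaussian approximation of linear spectral statistics}\label{sec_main}

We begin with some notation. For a Hermitian matrix $\bA$ we write $\|\bA\|$ for the spectral norm, $\|\bA\|_1$ for the trace norm and $|\bA|=(\bA^2)^{1/2}$. The Loewner order is denoted by $\preceq$, and $\bA^{(-q)}$ is $\bA$ without its $q$th row and column. For a real random variable $F$ with variance $\sigma^2$, let
\[
\dd(F)=\sup\big\{|\E h(F)-\E h(N)|:\ h\text{ is 1-Lipschitz}\big\},\qquad N\sim\mathcal N(\E F,\sigma^2).
\]
Then $\dd(F)\le2\sigma$, and $\dd(F)/\sigma$ is the Wasserstein distance between the standardized variable and $\mathcal N(0,1)$.

Let $\I$ be $[0,\infty)$ or $\R$, and put $\omega(z)=1+|z|+\dist(z,\I)^{-1}$. We call $f:\I\to\R$ \emph{admissible} if
\begin{equation}\label{adm}
f(x)=f_\infty+\int\frac{\nu(dz)}{x-z},\qquad x\in\I,
\end{equation}
where $f_\infty$ is a constant and $\nu$ is a complex measure on $\C\setminus\I$ with $\int\omega^k\,d|\nu|<\infty$ for all $k$. Functions in $C_c^\infty(\R)$ are admissible by the Helffer--Sj\"ostrand formula. Rational functions that are bounded on $\I$ are admissible by Cauchy's formula.

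We consider two $p\times p$ matrices,
\[
\Sh_n=\bB+\frac1n\sum_{j=1}^n\bx_j\bx_j^\top\qquad\text{and}\qquad\bH_n=\bH_0+\sum_{j=1}^n\bW_j .
\]
Here $\bB\succeq0$ is real and deterministic, and the vectors $\bx_j\in\R^p$ are independent. The matrix $\bH_0$ is deterministic and Hermitian, and the $\bW_j$ are independent Hermitian matrices. Put $\bQ_j=\E[\|\bW_j\|_1|\bW_j|]$, which equals $\E\bW_j^2$ if $\bW_j$ has rank one. Each result uses some of the following assumptions, in which $K\ge1$ is a constant.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\|\E\bx_j\bx_j^\top\|\le K$ for all $j$.
\item\label{A2} The $\bx_j$ are identically distributed and $|\bx_j|^2\le Kn$ almost surely.
\item\label{A3} $\|\bW_j\|_1\le K$ almost surely for all $j$, and $\|\sum_j\bQ_j\|\le K$.
\item\label{A4} $\big\|\sum_j\|\bQ_j\|\,\bW_j^2\big\|\le K$ almost surely.
\item\label{A5} In a triangular array with arbitrary dimensions $p=p_n$, the variables $(\bu^\top\bx_j)^4$, where $|\bu|=1$, $1\le j\le n$ and $n\ge1$, are uniformly integrable.
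\end{enumerate}

Our main results are the next two theorems. In both, $n$ and $p$ are arbitrary and $C$ depends only on $f$ and $K$.

\begin{theorem}\label{thm_cov}
Let $f$ be admissible on $[0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item Under \ref{A1}, we have $\dd(\tr f(\Sh_n))\le C$.
\item Under \ref{A2}, we have $\dd(\tr f(\Sh_n))\le C\log(2n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_sum}
Let $f$ be admissible on $\R$.
\begin{enumerate}[label=(\alph*)]
\item Under \ref{A3} and \ref{A4}, we have $\dd(\tr f(\bH_n))\le C$.
\item Under \ref{A3} alone, we have $\dd(\tr f(\bH_n))\le C\log(2np)$.
\end{enumerate}
\end{theorem}

In part (a) of either theorem, the standardized statistic therefore converges to $\mathcal N(0,1)$ along every sequence of models whose variance tends to infinity.

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item Assumption \ref{A1} is the usual bound on the population covariance matrix, and nothing else is needed. The observations may be sparse, heavy-tailed, not centered, or drawn from different mixtures. Quadratic forms need not concentrate, and the Mar\v{c}enko--Pastur law may fail.
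\item Assumption \ref{A2} places no bound of the form \ref{A1} on the covariance. Since $p$ is arbitrary, part (b) also applies to the kernel matrix $(k(\xi_i,\xi_j))_{i,j\le n}$ of an i.i.d.\ sample, for any bounded positive definite kernel $k$ with a separable feature space. One projects the features to finitely many dimensions and passes to the limit.
\item Assumption \ref{A3} is the pair of hypotheses of the matrix Bernstein inequality, with the size of a summand measured in the trace norm. Given \ref{A3}, assumption \ref{A4} holds with a larger constant if $\sum_j\|\bQ_j\|$ is bounded. It also holds if the summands are the individual entries of the matrix, see Corollary \ref{cor_entries}.
\item We give no formulas for the mean and variance, whereas most papers cited in the introduction compute them for their model. The two theorems say nothing when the variance is bounded, as it is in the setting of \citet{BS04}. Remark \ref{rem_sharp} shows that normality can then fail. We have not optimized the smoothness of $f$. The proofs use one fixed power of $\omega$, so finitely many derivatives suffice.
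\end{enumerate}
\end{remark}

We close this section with the difference between a matrix and its minor. It fluctuates on the scale $n^{-1/2}$, and a refined form of our inequality still applies.

\begin{theorem}\label{thm_diff}
Assume \ref{A5}. Let $f_1,\dots,f_m$ be fixed admissible functions on $[0,\infty)$, and let $q_1,\dots,q_m\in\{1,\dots,p\}$ be indices which may depend on $n$. Then
\[
Z_n=\sum_{l=1}^m\Big\{\tr f_l(\Sh_n)-\tr f_l\big(\Sh_n^{(-q_l)}\big)\Big\}
\]
satisfies $\sup_n n\Var(Z_n)<\infty$ and $\dd(\sqrt n\,Z_n)\to0$ as $n\to\infty$.
\end{theorem}

By the Cram\'er--Wold device, the $m$ differences, centered and multiplied by $\sqrt n$, converge jointly to a normal distribution whenever their covariance matrix converges. The real model of \citet{DD23} satisfies \ref{A5} by Rosenthal's inequality, and in that model they also identify the centering and the covariance. Theorem \ref{thm_diff} shows that normality requires neither independent components, nor a fifth moment, nor a relation between $p$ and $n$.

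\section{Some special cases}\label{sec_special}

The proofs of the two corollaries below are given in Section \ref{sec_cor}. The first concerns the classical model without its fourth moment assumption.

\begin{corollary}\label{cor_heavy}
Let $\bB=0$ and $\bx_j=\bS_n^{1/2}(\xi_{1j},\dots,\xi_{pj})^\top$, where the $\xi_{ij}$ are i.i.d.\ copies of a variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$ and $\E\xi^4=\infty$. Suppose that $p/n\to y\in(0,\infty)$, that $\sup_n\|\bS_n\|<\infty$, and that the spectral distribution of $\bS_n$ converges to $H$. Let $F^{y,H}$ be the corresponding generalized Mar\v{c}enko--Pastur law. If $f$ is admissible and $\int xf'(x)\,dF^{y,H}(x)\ne0$, then $\sigma_n^2=\Var\tr f(\Sh_n)\to\infty$ and
\[
\sigma_n^{-1}\big(\tr f(\Sh_n)-\E\tr f(\Sh_n)\big)\stackrel{\mathcal D}{\to}\mathcal N(0,1).
\]
\end{corollary}

The condition on $f$ holds, for instance, if $f'>0$ and $H\neq\delta_0$.

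\begin{corollary}\label{cor_entries}
Let $\bH=(h_{ab})$ be a $p\times p$ Hermitian matrix whose entries on and above the diagonal are independent, with $\sum_b\Var(h_{ab})\le K$ for all $a$. Put $m=\sum_{a\le b}\PR(|h_{ab}-\E h_{ab}|>K)$. Then, for $f$ admissible on $\R$,
\[
\dd(\tr f(\bH))\le C(f,K)\,(1+m).
\]
\end{corollary}

This covers band matrices of every width and geometry, and adjacency matrices of inhomogeneous random graphs with bounded expected degrees. It also covers $\bH_0+\operatorname{diag}(V_1,\dots,V_p)$ with i.i.d.\ non-constant potentials in $[-K,K]$ and any $\bH_0$. In the last case, if $\|\bH_0\|\le K$ and $f'>0$ on $[-2K,2K]$, the conditional mean of $\tr f(\bH)$ given $V_a=s$ has a derivative in $s$ that is bounded below. Hence the variance is at least a multiple of $p$, and the rate of convergence is $O(p^{-1/2})$.

\begin{remark}\label{rem_sharp}
The following examples show that the results are sharp in several respects.
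\begin{enumerate}
\item \emph{The rate is optimal.} Let $\bx_j/\sqrt n$ be uniform on the standard basis of $\R^p$, so that $\Sh_n$ is the diagonal matrix of occupation numbers. For $p=n$ and a suitable $f\in C_c^\infty$, the statistic $F$ counts the empty cells and has variance of order $n$. The test function $h=\dist(\cdot,\mathbb Z)$ gives $\liminf\dd(F)\ge1/4$.
\item \emph{Bounded variance allows other limits.} For $p=n^2$ in the same model, the number of doubly occupied cells has a Poisson limit.
\item \emph{Some smoothness is needed.} Let $n=2p$ and $\bx_j=b_j\mathbf g_j$, with independent $b_j\sim\mathrm{Bernoulli}(1/2)$ and $\mathbf g_j\sim\mathcal N(0,\bI)$. For $f=1_{(0,\infty)}$ the statistic is the rank $\min(\sum_jb_j,p)$. Its variance is of order $n$, and it is not asymptotically normal.
\item \emph{Assumptions \ref{A1} and \ref{A2} cannot both be omitted.} Multiply the vectors in the previous example by a sufficiently large $R_n$. Then the statistic of $f(x)=x/(1+x)$ is arbitrarily close to the rank.
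\item \emph{The trace norm in \ref{A3} cannot be replaced by the spectral norm.} For $n=1$, $\bH_0=0$ and $\bW_1=\xi\bI$, the statistic is $pf(\xi)$.
\end{enumerate}
\end{remark}

\section{Proofs}

\subsection{Main steps in the proofs}

The three theorems follow from an inequality for general product measures. Let $X=(X_1,\dots,X_n)$ have independent coordinates with laws $\mu_1,\dots,\mu_n$ on standard Borel spaces. Let $F=F(X)$ be real and bounded, with variance $\sigma^2$. We write $\E^{(j)}$ for integration over $X_j$ alone and put $D_jF=F-\E^{(j)}F$.

Fix a configuration $x=(x_1,\dots,x_n)$ and $i\ne j$. Regard $D_iD_jF$ as a function of its $i$th and $j$th arguments, with the other arguments taken from $x$. It is the kernel of an integral operator
\[
\cK_{ij}(x):L^2(\mu_j)\to L^2(\mu_i),
\]
which does not depend on $x_i$ or $x_j$. Set $\cK_{ii}=0$ and define
\[
\varepsilon(x)=\max_{\chi\in\{0,1\}^{n\times n}}\big\|\big(\chi_{ij}\cK_{ij}(x)\big)_{i,j}\big\|,\qquad
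\kappa(x)=\max_i\sum_{j\ne i}\E^{(j)}(D_iD_jF)^2(x).
\]
The norm is that of a block operator on $\bigoplus_jL^2(\mu_j)$.

\begin{theorem}[Second order Poincar\'e inequality]\label{thm_abs}
Suppose that $|D_jF|\le\delta$ for all $j$, and that $\varepsilon(X)\le\varepsilon_0$ and $\kappa(X)\le\kappa_0$ outside an event of probability at most $n^{-3}$. Then, with an absolute constant $C$,
\[
\dd(F)\le C\big(\delta+\varepsilon_0+\sqrt{\kappa_0}\big).
\]
\end{theorem}

The proof has two parts. Let $\E_j$ be the conditional expectation given $X_1,\dots,X_j$, let $\Delta_j=\E_j-\E_{j-1}=\E_jD_j$, and put
\[
d_j=\Delta_jF,\qquad w_j=\E_j(D_jF-d_j)^2,\qquad\Lambda=\sum_j\E^{(j)}d_j^2,\qquad\cW=\sum_j\E w_j^2 .
\]
Thus $\E\Lambda=\sigma^2$, and $w_j$ is the conditional variance of $D_jF$ given $X_1,\dots,X_j$.

\begin{proposition}\label{prop_stein}
If $\sigma>0$, then with an absolute constant $C$,
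\[
\frac{\dd(F)}{\sigma}\le\frac C{\sigma^2}\Big\{\sum_j\E\big[d_j^2\min(1,|d_j|/\sigma)\big]+\big(\E[\varepsilon(X)^2\Lambda]\big)^{1/2}+\cW^{1/2}\Big\}.
\]
\end{proposition}

\begin{proposition}\label{prop_order}
Under the assumptions of Theorem \ref{thm_abs}, the variables can be reordered so that $\cW\le2\kappa_0\sigma^2+8\delta^4$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_abs}]
If $\sigma\le\delta$, then $\dd(F)\le2\delta$. Otherwise choose the order from Proposition \ref{prop_order}; the assumptions do not depend on the order. We have $|d_j|\le\delta$, $\Lambda\le n\delta^2$ and $\varepsilon(X)\le2n\delta$. Therefore $\E[\varepsilon(X)^2\Lambda]\le\varepsilon_0^2\sigma^2+4\delta^4$. Proposition \ref{prop_stein} gives $\dd(F)\le C(\delta+\varepsilon_0+\sqrt{\kappa_0}+\delta^2/\sigma)$, and $\delta^2/\sigma\le\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_stein} (Stein's method)}

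By scaling we may assume that $\E F=0$ and $\sigma=1$.

\paragraph*{Step 1: Reduction to a variance bound}
By Stein's lemma \citep[Lemma 2.4]{CGS11}, $\dd(F)$ is at most the supremum of $|\E[\phi'(F)-F\phi(F)]|$ over all $\phi$ with $|\phi'|\le1$ and $|\phi''|\le2$. Define
\[
t_j=\E^{(j)}[d_jD_jF],\qquad T=\sum_jt_j,\qquad m(s)=\min(|s|,s^2).
\]
Since $\E_jD_jF=d_j$, we have $\E T=1$. Since $\E^{(j)}d_j=0$, we have
\[
\E[F\phi(F)]=\sum_j\E\big[d_j\{\phi(F)-\phi(\E^{(j)}F)\}\big].
\]
The expression in braces differs from $D_jF\,\phi'(\E^{(j)}F)$ by at most $2m(D_jF)$. Moreover,
\[
\E[d_jD_jF\,\phi'(\E^{(j)}F)]=\E[t_j\phi'(\E^{(j)}F)],
\]
and $|\phi'(\E^{(j)}F)-\phi'(F)|\le2\min(1,|D_jF|)$. Hence
\begin{equation}\label{stein}
\dd(F)\le\sqrt{\Var T}+2\sum_j\E\big[|d_j|\,m(D_jF)+|t_j|\min(1,|D_jF|)\big].
\end{equation}

Let a prime indicate that $X_j$ is replaced by an independent copy $X_j'$. Then $t_j$ is the average of $d_j'(D_jF)'$ over $X_j'$. Because $|s'|\min(1,|s|)\le m(s)+m(s')$, the $j$th expectation in \eqref{stein} is at most
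\[
2\,\E\big[(|d_j|+|d_j'|)\,m(D_jF)\big].
\]
Now use
\[
m(D_jF)\le4m(d_j)+4(D_jF-d_j)^2,\qquad|d_j'|\,m(d_j)\le|d_j|\,m(d_j)+|d_j'|\,m(d_j').
\]
Conditioning on $X_1,\dots,X_j,X_j'$ turns $(D_jF-d_j)^2$ into $w_j$. By the Cauchy--Schwarz inequality and $\sum_j\E d_j^2=1$, the sum in \eqref{stein} is at most
\[
C\sum_j\E[d_j^2\min(1,|d_j|)]+C\cW^{1/2}.
\]

\paragraph*{Step 2: The martingale increments of $T$}
We have $\Var T=\sum_i\E(\Delta_iT)^2$, and we compute $\Delta_it_j$ in three cases. For $j=i$ it is zero, since $t_i$ does not depend on $X_i$. For $j<i$ the factor $d_j$ does not depend on $X_i$, so
\[
\Delta_it_j=\Delta_iD_it_j=\Delta_i\E^{(j)}[d_jD_iD_jF].
\]
For $j>i$ we have $\E_it_j=\E_i[d_jD_jF]=\E_id_j^2$, and we expand
\[
d_j^2=(\E^{(i)}d_j)^2+2(\E^{(i)}d_j)(D_id_j)+(D_id_j)^2 .
\]
The first term is annihilated by $\Delta_i$. Next, $D_id_j=\E_jD_iD_jF=\Delta_jD_iF$. This gives
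\[
\E_i\big[(\E^{(i)}d_j)(D_id_j)\big]=\E_i\E^{(j)}\big[(\E^{(i)}d_j)D_iD_jF\big],\qquad\sum_{j>i}\E_i(D_id_j)^2=w_i .
\]
Altogether $\Delta_iT=\Delta_i(U_i+2V_i+w_i)$, where
\[
U_i=\sum_{j<i}\E^{(j)}[d_jD_iD_jF],\qquad V_i=\sum_{j>i}\E^{(j)}\big[(\E^{(i)}d_j)D_iD_jF\big].
\]

\paragraph*{Step 3: The operator bound}
Let $b_j=b_j(X)\in L^2(\mu_j)$ be the function $\xi\mapsto d_j(X_1,\dots,X_{j-1},\xi)$, so that $\sum_j\|b_j\|^2=\Lambda$. The variables $U_i$ and $V_i$ are the values at $X_i$ of the two random functions
\[
\sum_{j<i}\cK_{ij}(X)b_j\qquad\text{and}\qquad\E^{(i)}\sum_{j>i}\cK_{ij}(X)b_j .
\]
Neither function depends on $X_i$. Using Jensen's inequality for the second one, we obtain
\[
\E U_i^2=\E\Big\|\sum_{j<i}\cK_{ij}(X)b_j\Big\|^2_{L^2(\mu_i)},\qquad
\E V_i^2\le\E\Big\|\sum_{j>i}\cK_{ij}(X)b_j\Big\|^2_{L^2(\mu_i)} .
\]
After summation over $i$, each of these is at most $\E[\varepsilon(X)^2\Lambda]$. As $\Delta_i$ is a contraction in $L^2$,
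\[
\sqrt{\Var T}\le3\big(\E[\varepsilon(X)^2\Lambda]\big)^{1/2}+\cW^{1/2}.
\]
Together with Step 1 this proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop_order} (random ordering)}

Let $\tau_1,\dots,\tau_n$ be i.i.d.\ uniform on $[0,1]$ and independent of $X$, and order the variables by increasing $\tau_j$. It suffices to bound the average of $\cW$ over $\tau$. Fix $i$ and condition throughout on $\tau_i=t<1$. Put
\[
\varphi=D_iF,\qquad m_j=\E^{(j)}(D_j\varphi)^2\quad(j\ne i),\qquad J_s=\{i\}\cup\{j:\tau_j\le s\}.
\]
For a set $J$, let $\E_J$ integrate out the variables $X_j$ with $j\notin J$. Finally, let $Y_s=(\E_{J_s}\varphi)^2$.

\paragraph*{Step 1: Interpolation in the Hoeffding decomposition}
Given $J=J_t$ and $(X_j)_{j\in J}$, consider the Hoeffding decomposition of $\varphi$ in the remaining variables. Let $p_S$ be the conditional second moment of the component indexed by $S\subset J^c$. Then
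\[
w_i=\sum_{S\ne\emptyset}p_S,\qquad I:=\sum_S|S|\,p_S=\sum_{j\notin J}\E_Jm_j .
\]
The Cauchy--Schwarz inequality gives $w_i^2\le2I\sum_Sp_S/(|S|+1)$.

For $s\ge t$, each $j\notin J$ belongs to $J_s$ independently with probability $u=(s-t)/(1-t)$. So the conditional mean of $Y_s$ is $\sum_Sp_Su^{|S|}$. Since $\int_0^1u^{|S|}du=1/(|S|+1)$, we conclude that
\begin{equation}\label{interp}
\E w_i^2\le\frac2{1-t}\int_t^1\E[IY_s]\,ds .
\end{equation}

\paragraph*{Step 2: Cancelling the factor $1/(1-t)$}
Let $\tilde X$ agree with $X$ on $J_t$, and with an independent copy of $X$ elsewhere. Then $\tilde X$ has the law of $X$, and
\[
\E[IY_s]=\sum_{j\ne i}\E\big[1\{\tau_j>t\}\,m_j(\tilde X)Y_s\big].
\]
The function $m_j$ does not depend on its $j$th argument. Hence $m_j(\tilde X)$ depends neither on $X_j$ nor on $\tau_j$. By Jensen's inequality, $\E^{(j)}Y_s$ can only increase when $j$ is added to $J_s$, and $\tau_j\le t$ forces $j\in J_s$. Therefore
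\[
\E[m_j(\tilde X)Y_s\mid\tau_j>t]\le\E[m_j(\tilde X)Y_s\mid\tau_j\le t].
\]
It follows that the left-hand side is at most $\E[m_j(\tilde X)Y_s]$. Since $\PR(\tau_j>t)=1-t$,
\[
\E[IY_s]\le(1-t)\,\E[\kappa(\tilde X)Y_s]\le(1-t)\big(\kappa_0\E Y_s+4\delta^4n^{-2}\big).
\]
In the last step we used $\kappa\le4n\delta^2$ and $Y_s\le\delta^2$ on the exceptional event.

\paragraph*{Step 3: Summation}
Let $\sigma_S^2$ be the second moment of the Hoeffding component of $F$ indexed by $S\subset\{1,\dots,n\}$. Then $\E Y_s=\sum_{S\ni i}\sigma_S^2s^{|S|-1}$. So \eqref{interp} yields, for every $t$,
\[
\E w_i^2\le2\kappa_0\sum_{S\ni i}\frac{\sigma_S^2}{|S|}+8\delta^4n^{-2}.
\]
Summing over $i$ and using $\sum_{S\neq\emptyset}\sigma_S^2=\sigma^2$ completes the proof. \qed

\subsection{Preliminaries for the matrix models}

In each matrix model a variable can be deleted by setting it to zero. Let $M_{ij}(\xi,\xi')$ be the second difference of $F$ when the $i$th argument moves from $0$ to $\xi$ and the $j$th from $0$ to $\xi'$, the other arguments being fixed. Then
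\[
M_{ij}(\xi,\xi')=M_{ji}(\xi',\xi),\qquad D_iD_jF=D_iD_jM_{ij}.
\]
Since $D_i$ and $D_j$ are orthogonal projections, we obtain
\begin{equation}\label{kappaM}
\varepsilon\le n\max_{i\ne j}\|M_{ij}\|_{L^2(\mu_j)\to L^2(\mu_i)},\qquad
\kappa\le4\max_i\sup_\xi\sum_{j\ne i}\int M_{ij}(\xi,\xi')^2\mu_j(d\xi').
\end{equation}
Schur's test gives another bound. We have $\varepsilon\le\lambda$ if there is a function $h\geq0$, positive away from $0$, such that
\begin{equation}\label{schur}
\sum_{j\ne i}\int|M_{ij}(\xi,\xi')|\,h(\xi')\,\mu_j(d\xi')\le\lambda h(\xi)\qquad\text{for all }i,\xi .
\end{equation}
Here and in \eqref{kappaM}, $\xi$ ranges over the support of $\mu_i$.

By \eqref{adm}, $\tr f(\bA)=pf_\infty+\int\Psi(\bA)\,\nu(dz)$, where $\Psi(\bA)=\tr(\bA-z)^{-1}$. For fixed $z$, we write $a\lesssim b$ if $a\le C\omega(z)^Cb$, with $C$ depending only on $K$. Such bounds on differences of $\Psi$ can be integrated against $|\nu|$, by Minkowski's inequality when a norm is involved. They give the same bounds for $\tr f$, with a constant depending on $f$ and $K$, and we use $\lesssim$ for these as well. Finally, put
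\[
\br_j=\bx_j/\sqrt n,\qquad\nabla_\ba\Psi(\bA)=\Psi(\bA+\ba\ba^\top)-\Psi(\bA).
\]

\subsection{Proof of Theorem \ref{thm_cov}}

We apply Theorem \ref{thm_abs} with $X_j=\br_j$. By Lemma \ref{lem_two}, we may take $\delta\lesssim1$. The kernel $M_{ij}(\ba,\bb)$ is the $\nu$-integral of $\nabla_\ba\nabla_\bb\Psi(\bA)$ at $\bA=\Sh_n-\br_i\br_i^\top-\br_j\br_j^\top$. The same lemma gives
\begin{equation}\label{Mcov}
|\nabla_\ba\nabla_\bb\Psi(\bA)|\lesssim\min\big(1,|\bu^\top\bb|^2+|\bv^\top\bb|^2\big),
\end{equation}
where $|\bu|,|\bv|\lesssim1$ and neither vector depends on $\bb$.

(a) Under \ref{A1}, the integral of \eqref{Mcov} over $\bb\sim\mu_j$ is $\lesssim1/n$. Thus \eqref{schur} with $h=1$ gives $\varepsilon\lesssim1$, and \eqref{kappaM} gives $\kappa\lesssim1$.

(b) We use the following inequality \citep[Theorem 7.7.1]{Tr15}, which goes back to \citet{Mi17}. Let $\mathbf Z_j$ be independent centered Hermitian matrices with $\mathbf Z_j\preceq L\bI$ and $\sum_j\E\mathbf Z_j^2\preceq\mathbf V$, and put $v=\|\mathbf V\|$. Then, for $t\ge\sqrt v+L/3$,
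\[
\PR\Big(\lambda_{\max}\Big(\sum_j\mathbf Z_j\Big)\ge t\Big)\le\frac{4\tr\mathbf V}{v}\exp\Big(-\frac{t^2/2}{v+Lt/3}\Big).
\]
Let $\bS=\E\bx_1\bx_1^\top$, $\mathbf P=(\bS+\lambda\bI)^{-1/2}$ and $\lambda=C_0K\log(2n)$, where $C_0$ is a large absolute constant. Take
\[
\mathbf Z_j=\mathbf P(\bS/n-\br_j\br_j^\top)\mathbf P,\qquad L=K/\lambda,\qquad\mathbf V=L(\mathbf P\bS\mathbf P+\be_1\be_1^\top),\qquad t=1/2 .
\]
Then $L\le v\le2L$. Also $\tr\mathbf V\le(n+1)L$, because $\tr\bS\le Kn$. So, outside an event of probability $n^{-3}$, we have $\bS\preceq2\Sh_n+\lambda\bI$. Hence $\bS\preceq2\bA+(\lambda+4K)\bI$ for all pairs $i,j$.

With $\bG=(\bA-z)^{-1}$, the vectors in \eqref{Mcov} are $\bu=|\beta_\ba|^{1/2}\bG\ba$ and $\bv=\bG\bu$. Since $|\ba|^2\le K$, $|\beta_\ba|\lesssim1$ and $\|\bG^*\bA\bG\|\lesssim1$, we get $\bu^*\bS\bu+\bv^*\bS\bv\lesssim\log(2n)$. The integral of \eqref{Mcov} over $\bb$ is therefore $\lesssim\log(2n)/n$. As in (a), this gives $\varepsilon,\kappa\lesssim\log(2n)$. \qed

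\subsection{Proof of Theorem \ref{thm_sum}}

We apply Theorem \ref{thm_abs} with $X_j=\bW_j$. The resolvent identity and \ref{A3} give $\delta\lesssim1$. Put $R=\|\sum_j\|\bQ_j\|\bW_j^2\|$. Lemma \ref{lem_sum} shows that
\[
|M_{ij}(\bA,\bB)|\lesssim\|\bA\|_1\|\bB\|_1,\qquad
\sum_{j\ne i}\int|M_{ij}(\bA,\bB)|\,\|\bB\|_1\,\mu_j(d\bB)\lesssim(1+R)\|\bA\|_1 .
\]
By \eqref{schur} with $h=\|\cdot\|_1$, we obtain $\varepsilon\lesssim1+R$. Combining the two bounds with \eqref{kappaM} gives $\kappa\lesssim1+R$. This proves (a).

For (b), note that $R\le K\|\sum_j\bW_j^2\|$, that $\|\bW_j^2\|\le K^2$ and that $\sum_j\E\bW_j^2\preceq\sum_j\bQ_j\preceq K\bI$. The matrix Chernoff inequality \citep[Theorem 5.1.1]{Tr15} gives
\[
\PR\Big(\Big\|\sum_j\bW_j^2\Big\|\ge t\Big)\le p\,(eK/t)^{t/K^2},\qquad t\ge K .
\]
Hence $R\lesssim\log(2np)$ outside an event of probability $n^{-3}$. \qed

\subsection{Proof of Theorem \ref{thm_diff}}

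By \ref{A5}, we have $\E(\bu^\top\bx_j)^4\le K$ for all unit vectors $\bu$ and some $K$. We apply Proposition \ref{prop_stein} to $F=Z_n$, with the variables in their given order.

\paragraph*{Step 1: Bounds on the differences}
Let $\ba=\tau\be_q$. As $\tau\to\infty$, the resolvent of $\Sh_n+\ba\ba^\top$ converges to that of $\Sh_n^{(-q)}$, padded with zeros. Therefore
\[
\tr f(\Sh_n)-\tr f(\Sh_n^{(-q)})=f_\infty-\lim_{\tau\to\infty}\int\nabla_\ba\Psi(\Sh_n)\,\nu(dz),
\]
and the convergence is bounded by Lemma \ref{lem_two}. So the first and second differences of $F$ are finite sums of limits of $\nu$-integrals of $\nabla_\ba\nabla_\bb\Psi$ and $\nabla_\ba\nabla_\bb\nabla_\bc\Psi$. The bounds in Lemmas \ref{lem_two} and \ref{lem_three} are uniform in $\ba$ and pass to the limit. Lemma \ref{lem_three} and \eqref{kappaM} give
\[
\varepsilon\lesssim1/n,\qquad\kappa\lesssim1/n .
\]
By Lemma \ref{lem_two}, $n|\nabla_\ba\nabla_{\br_j}\Psi|\lesssim|\bu^\top\bx_j|^2+|\bv^\top\bx_j|^2$, where $\bu$ and $\bv$ are bounded and independent of $\bx_j$. Uniform integrability is preserved under mixtures, conditional expectations and pointwise limits. Hence \ref{A5} implies that the variables $n^2(D_jF)^2$ are uniformly integrable. Since $d_j^2+w_j=\E_j(D_jF)^2$, so are $n^2d_j^2$ and $n^2w_j$. In particular, $\sigma^2=\sum_j\E d_j^2\lesssim1/n$.

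\paragraph*{Step 2: The three error terms}
Along a subsequence with $n\sigma^2\to0$, the claim follows from $\dd(F)\le2\sigma$. We may therefore assume that $n\sigma^2$ is bounded away from zero. The first term in Proposition \ref{prop_stein} is then at most a constant times
\[
\max_j\E\big[n^2d_j^2\min(1,n|d_j|/\sqrt n)\big],
\]
which tends to zero by uniform integrability. The second term is $O(1/(n\sigma))=O(n^{-1/2})$.

For the third term, the conditional Efron--Stein inequality gives $w_j\le\E_j\kappa(X)\lesssim1/n$. Thus $Y=n^2w_j$ satisfies $Y\le Cn$, and for every $\lambda>0$,
\[
\E Y^2\le\lambda\E Y+Cn\,\E[Y1\{Y>\lambda\}].
\]
By uniform integrability, $\E Y^2=o(n)$ uniformly in $j$. Hence $\cW=o(n^{-2})$ and $\cW^{1/2}/\sigma^2\to0$. We conclude that $\dd(F)=o(\sigma)=o(n^{-1/2})$. \qed

\subsection{Proofs of the results in Section \ref{sec_special}}\label{sec_cor}

\subsubsection{Proof of Corollary \ref{cor_heavy}}

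By Theorem \ref{thm_cov}(a), it suffices to prove that $\sigma_n\to\infty$. Let $F=\tr f(\Sh_n)$, let $\mathbf Y=(\br_1,\dots,\br_n)$, and let $\mathcal Y$ be the symmetric block matrix with off-diagonal blocks $\mathbf Y$ and $\mathbf Y^\top$. Write $z=\zeta^2$ with $\im\zeta>0$. Then $\im\zeta\ge\dist(z,[0,\infty))/(2|\zeta|)$, and $2\zeta\Psi(\Sh_n)-\tr(\mathcal Y-\zeta)^{-1}$ is deterministic. The matrix $\mathcal Y$ is linear in $\xi_{ij}$, with a coefficient of trace norm $O(n^{-1/2})$. Hence $\partial^kF/\partial\xi_{ij}^k=O(n^{-k/2})$ for $k=1,2,3$, uniformly in the data.

Define $\Gamma(s)=\sum_{i=1}^p\E[F\mid\xi_{i1}=s]$. Then $\Gamma''=O(1)$ and $\Gamma'''=O(n^{-1/2})$. The first order Hoeffding components of $F$ and the Cauchy--Schwarz inequality give
\[
\sigma_n^2\ge\sum_{i,j}\Var\E[F\mid\xi_{ij}]\ge\frac np\Var\Gamma(\xi).
\]
We have $\sum_{i,j}\xi_{ij}\,\partial F/\partial\xi_{ij}=2\tr\Sh_nf'(\Sh_n)$, and $xf'(x)$ is bounded and continuous. The spectral distribution of $\Sh_n$ converges to $F^{y,H}$ under second moments alone \citep{Si95}. Therefore
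\[
\E[\xi\Gamma'(\xi)]=\frac2n\E\tr\Sh_nf'(\Sh_n)\to2c,\qquad c=y\int xf'(x)\,dF^{y,H}(x)\ne0 .
\]
On the other hand, $\E\xi=0$ and $\E\xi^2=1$ imply
\[
\E[\xi\Gamma'(\xi)]=\Gamma''(0)+O\big(\E[\xi^2\min(1,|\xi|/\sqrt n)]\big)=\Gamma''(0)+o(1).
\]
So $\Gamma(s)$ is an affine function plus $cs^2+o(1)$, uniformly on compact sets. For every $R$ it follows that
\[
\liminf_{n\to\infty}\Var\Gamma(\xi)\ge c^2\inf_{a,b\in\R}\E\big[(\xi^2-a-b\xi)^21\{|\xi|\le R\}\big].
\]
Suppose that the infimum stays bounded as $R\to\infty$. Since $\xi$ is not constant, the minimizers $(a,b)$ then stay bounded. Fatou's lemma gives $\E(\xi^2-a-b\xi)^2<\infty$ for a limit point $(a,b)$, which contradicts $\E\xi^4=\infty$. \qed

\subsubsection{Proof of Corollary \ref{cor_entries}}

First suppose that $|h_{ab}-\E h_{ab}|\le2K$ for all $a,b$. Take $\bH_0=\E\bH$. For $a\le b$, let $\bW_{ab}$ consist of the centered entries in positions $(a,b)$ and $(b,a)$, and let $\mathbf\Pi_{ab}$ be the projection onto the span of $\be_a$ and $\be_b$. Then
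\[
\|\bW_{ab}\|_1\le4K,\qquad\bQ_{ab}\preceq2\Var(h_{ab})\mathbf\Pi_{ab},\qquad\bW_{ab}^2\preceq4K^2\mathbf\Pi_{ab}.
\]
Since $\sum_{a\le b}\Var(h_{ab})\mathbf\Pi_{ab}\preceq K\bI$, assumptions \ref{A3} and \ref{A4} hold with a larger constant, and Theorem \ref{thm_sum}(a) applies.

In general, replace $h_{ab}$ by $\E h_{ab}$ whenever the two differ by more than $K$. The new matrix is of the kind just treated; call its statistic $\tilde F$, and the original one $F$. A perturbation of rank $r$ changes $\Psi$ by at most $2r/|\im z|$. So $|F-\tilde F|$ is at most a constant times the number of replaced entries, and $\|F-\tilde F\|_{L^2}\lesssim(m+m^2)^{1/2}$. Finally, $|\dd(F)-\dd(\tilde F)|\le2\|F-\tilde F\|_{L^2}$. \qed

\section{Auxiliary results}

In the first two lemmas, $\bA\succeq0$ is real, $z\notin[0,\infty)$ and $\bG=(\bA-z)^{-1}$. A prime denotes the derivative in $z$. For $\ba,\bb\in\R^p$ define
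\[
\beta_\ba=\frac1{1+\ba^\top\bG\ba},\qquad\rho_{\ba\bb}=\beta_\ba\beta_\bb(\ba^\top\bG\bb)^2,\qquad
\theta_{\ba\bb}=|\beta_\ba\beta_\bb|^{1/2}\big(|\ba^\top\bG\bb|+|\ba^\top\bG^2\bb|\big).
\]
It is essential that the following bounds do not depend on the lengths of the vectors.

\begin{lemma}\label{lem_two}
Let $\bu=|\beta_\ba|^{1/2}\bG\ba$ and $\bv=\bG\bu$. Then
\[
|\beta_\ba|+|\beta_\ba'/\beta_\ba|+|\bu|+|\bv|+|\nabla_\ba\Psi(\bA)|\lesssim1 .
\]
Moreover,
\[
|\rho_{\ba\bb}|+|\rho_{\ba\bb}'|\lesssim\theta_{\ba\bb}^2,\qquad
|\nabla_\ba\nabla_\bb\Psi(\bA)|\lesssim\min(1,\theta_{\ba\bb}^2),\qquad
\theta_{\ba\bb}\lesssim|\bu^\top\bb|+|\bv^\top\bb| .
\]
\end{lemma}

\begin{proof}
Let $\bG_\ba$ be the resolvent of $\bA_\ba=\bA+\ba\ba^\top$. By the Sherman--Morrison formula,
\[
\bG-\bG_\ba=\beta_\ba\bG\ba\ba^\top\bG,\qquad\beta_\ba=1-\ba^\top\bG_\ba\ba .
\]
The first identity gives $|\bu|^2=\|\bG-\bG_\ba\|\lesssim1$, and hence $|\bv|\lesssim1$. It also gives $\nabla_\ba\Psi=-\beta_\ba\ba^\top\bG^2\ba=\beta_\ba'/\beta_\ba$, which has modulus at most $|\bu|^2$. Since $\ba\ba^\top\preceq\bA_\ba$, we can write $\ba=\bA_\ba^{1/2}\mathbf w$ with $|\mathbf w|\le1$. So the second identity gives
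\[
|\beta_\ba|\le1+\sup_{x\ge0}\frac{x}{|x-z|}\lesssim1 .
\]
The bounds on $\rho_{\ba\bb}$, $\rho_{\ba\bb}'$ and $\theta_{\ba\bb}$ now follow from the definitions.

We have $\Psi(\bA)=-\partial_z\log\det(\bA-z)$. For a matrix $\mathbf U$ with $p$ rows,
\begin{equation}\label{det}
\det(\bA+\mathbf U\mathbf U^\top-z)=\det(\bA-z)\det(\bI+\mathbf U^\top\bG\mathbf U).
\end{equation}
Therefore $\nabla_\ba\nabla_\bb\Psi=\rho_{\ba\bb}'/(1-\rho_{\ba\bb})$, which is $\lesssim\theta_{\ba\bb}^2$ if $|\rho_{\ba\bb}|\le1/2$. In all cases $|\nabla_\ba\nabla_\bb\Psi|\lesssim1$, by the bound on first differences. This finishes the proof, because $|\rho_{\ba\bb}|>1/2$ implies $\theta_{\ba\bb}^2>1/2$.
\end{proof}

\begin{lemma}\label{lem_three}
Fix $\ba\in\R^p$. Let $\bb$ and $\bc$ be independent random vectors such that $\E(\mathbf w^\top\bb)^4$ and $\E(\mathbf w^\top\bc)^4$ are at most $Kn^{-2}$ for all unit vectors $\mathbf w$. Then $k(\bb,\bc)=\nabla_\ba\nabla_\bb\nabla_\bc\Psi(\bA)$ satisfies
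\[
\sup_\bb\E_\bc|k(\bb,\bc)|^2\lesssim n^{-2},\qquad\|k\|_{L^2\to L^2}\lesssim n^{-2}.
\]
\end{lemma}

\begin{proof}
We have $k=\nabla_\ba\nabla_\bc\Psi(\bA+\bb\bb^\top)-\nabla_\ba\nabla_\bc\Psi(\bA)$. Applying Lemma \ref{lem_two} to each term gives $|k|\lesssim1$ and the first assertion. The same assertion holds with $\bb$ and $\bc$ exchanged.

Write $\theta_1,\theta_2,\theta_3$ for $\theta_{\ba\bb},\theta_{\ba\bc},\theta_{\bb\bc}$, and define $\rho_1,\rho_2,\rho_3$ in the same way. By Lemma \ref{lem_two},
\begin{equation}\label{fourth}
\E\theta_1^4+\E\theta_2^4+\sup_\bb\E_\bc\theta_3^4+\sup_\bc\E_\bb\theta_3^4\lesssim n^{-2}.
\end{equation}
Put
\[
\gamma=\beta_\ba\beta_\bb\beta_\bc(\ba^\top\bG\bb)(\bb^\top\bG\bc)(\bc^\top\bG\ba),\qquad
\Theta=\theta_1^2\theta_2^2+\theta_1^2\theta_3^2+\theta_2^2\theta_3^2 .
\]
Then $|\gamma|+|\gamma'|\lesssim\theta_1\theta_2\theta_3$ and $\theta_1\theta_2\theta_3(\theta_1+\theta_2+\theta_3)\le\Theta$. Formula \eqref{det} gives
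\[
k=-\partial_z\log\frac{1-\rho_1-\rho_2-\rho_3+2\gamma}{(1-\rho_1)(1-\rho_2)(1-\rho_3)} .
\]
The numerator minus the denominator equals $2\gamma-\sum_{l<l'}\rho_l\rho_{l'}+\rho_1\rho_2\rho_3$.

Let $c_0=\omega(z)^{-C}/C$ with $C$ large. If $\max_l\theta_l\le c_0$, expanding the logarithmic derivative gives $|k+2\gamma'|\lesssim\Theta$. If $\max_l\theta_l>c_0$, then $|\gamma'|\lesssim\Theta$. In both cases,
\begin{equation}\label{ksplit}
|k+2\gamma'|\lesssim\Theta+|k|\sum_{l=1}^31\{\theta_l>c_0\}.
\end{equation}
By \eqref{fourth}, the kernel $\Theta$ has Hilbert--Schmidt norm $\lesssim n^{-2}$. The same holds for the terms with $l=1,2$, by the first assertion and $\PR(\theta_l>c_0)\lesssim n^{-2}$. The term with $l=3$ has operator norm $\lesssim n^{-2}$, by \eqref{fourth} and Schur's test. So the right-hand side of \eqref{ksplit} has operator norm $\lesssim n^{-2}$.

It remains to bound $\gamma'$. It is a sum of a bounded number of kernels
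\[
s_1(\bb)\,s_2(\bc)\,(\bu_1^\top\bb)(\bb^\top\mathbf M\bc)(\bu_2^\top\bc),
\]
where $|s_1|,|s_2|,|\bu_1|,|\bu_2|,\|\mathbf M\|\lesssim1$, and $\bu_1,\bu_2,\mathbf M$ do not depend on $\bb$ or $\bc$. Integrating such a kernel against $g_1(\bb)g_2(\bc)$ gives $\mathbf m_1^\top\mathbf M\mathbf m_2$. Here $\mathbf m_1=\E[g_1(\bb)s_1(\bb)(\bu_1^\top\bb)\bb]$, and $\mathbf m_2$ is defined analogously. Testing against unit vectors and using H\"older's inequality, we find $|\mathbf m_l|\lesssim\|g_l\|_{L^2}/n$. Hence $\gamma'$ has operator norm $\lesssim n^{-2}$.
\end{proof}

The last lemma concerns the matrix $\bH_n$.

\begin{lemma}\label{lem_sum}
Assume \ref{A3}, let $z\notin\R$, and put $R=\|\sum_j\|\bQ_j\|\bW_j^2\|$. For $i\ne j$, let $\bH^\circ=\bH_n-\bW_i-\bW_j$ and
\[
M_{ij}(\bA,\bB)=\Psi(\bH^\circ+\bA+\bB)-\Psi(\bH^\circ+\bA)-\Psi(\bH^\circ+\bB)+\Psi(\bH^\circ),
\]
where $\bA$ and $\bB$ are Hermitian with trace norm at most $K$. Then $|M_{ij}(\bA,\bB)|\lesssim\|\bA\|_1\|\bB\|_1$ and
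\[
\sum_{j\ne i}\int|M_{ij}(\bA,\bB)|\,\|\bB\|_1\,\mu_j(d\bB)\lesssim(1+R)\|\bA\|_1 .
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $\bG$ and $\bG_\bB$ be the resolvents of $\bH^\circ+s\bA$ and $\bH^\circ+s\bA+\bB$. Then
\[
M_{ij}(\bA,\bB)=-\int_0^1\tr\big[\bA(\bG_\bB^2-\bG^2)\big]\,ds .
\]
By the spectral decomposition of $\bA$, it suffices to fix $s$ and a unit vector $\be$, and to prove both bounds for $\be^*(\bG_\bB^2-\bG^2)\be$ without the factor $\|\bA\|_1$.

The resolvent identity gives
\[
\bG_\bB=\bG-\bG(\bB-\bB\bG_\bB\bB)\bG=\bG-\bG|\bB|^{1/2}\mathbf Z|\bB|^{1/2}\bG,
\]
with a matrix $\mathbf Z$ satisfying $\|\mathbf Z\|+\|\partial_z\mathbf Z\|\lesssim1$. Differentiating in $z$, we obtain
\[
|\be^*(\bG_\bB^2-\bG^2)\be|\lesssim\sum_\bu\bu^*|\bB|\bu,
\]
where $\bu$ runs through $\bG\be$, $\bG^2\be$, $\bG^*\be$ and $(\bG^*)^2\be$. This proves the first bound. These four vectors do not depend on $\bB$. So multiplying by $\|\bB\|_1$ and integrating over $\mu_j$ gives $\sum_\bu\bu^*\bQ_j\bu$.

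The vectors do depend on $j$. To remove this dependence, let $\hat\bG$ be the resolvent of $\bH_n-\bW_i+s\bA$. Then
\[
\bG-\hat\bG=\bG\bW_j\hat\bG,\qquad\bG^2-\hat\bG^2=\bG^2\bW_j\hat\bG+\bG\bW_j\hat\bG^2 .
\]
For $\bu=\bG^k\be$ with $k\in\{1,2\}$, put $\hat\bu=\hat\bG^k\be$. It follows that
\[
\sum_{j\ne i}\bu^*\bQ_j\bu\lesssim\sum_j\hat\bu^*\bQ_j\hat\bu+\sum_j\|\bQ_j\|\big(|\bW_j\hat\bG\be|^2+|\bW_j\hat\bG^2\be|^2\big)\lesssim1+R .
\]
The other two vectors are treated by replacing $z$ with $\bar z$.
\end{proof}

\end{document}
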